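\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{asm}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A Short Proof of the Entry-Wise Eigenvector Bound for Topic Models,
with a Correction for Weak Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spectral methods for topic modeling rest on entry-wise bounds for the singular
vectors of a normalized word-frequency matrix. Ke and Wang (2024) stated such a
bound for short documents and weak signals. We give a short proof whose only
concentration tool is the matrix Bernstein inequality. It writes the Gram matrix
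as an average over pairs of words within a document, and then leaves out one word
by taking a conditional expectation. We obtain the stated bound plus a
second-order term. This term is absorbed when the signal is strong, which is the
case behind the optimal rate for topic modeling, or when the population
eigenvectors are incoherent. It cannot be removed in general: we exhibit a
weak-signal model that meets all the original assumptions and violates the
original bound. Our proof needs only two words per document.
\end{abstract}

\tableofcontents

\section{Introduction}

Topic models \cite{hofmann,blei} summarize a large collection of texts by a few
distributions over words. Consider $n$ documents and a vocabulary of $p$ words.
The columns of $A=[A_1,\ldots,A_K]\in\mathbb{R}^{p\times K}$ are probability
vectors, called topics. Document $i$ has length $N_i$ and mixes the topics
according to a probability vector $w_i\in\mathbb{R}^K$. The vectors of word counts
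$X_1,\ldots,X_n$ are independent, with
\begin{equation}\label{model}
X_i\sim\mathrm{Multinomial}(N_i,\,d_i^0),\qquad d_i^0=Aw_i .
\end{equation}

The Topic-SCORE algorithm \cite{TS} estimates $A$ from the matrix
$\hat\Xi\in\mathbb{R}^{p\times K}$ of leading left singular vectors of the
normalized data. Its accuracy depends on how close each row of $\hat\Xi$ is to the
same row of a population matrix $\Xi$. This is hardest to control for short
documents, whose typical length $N$ is $o(p)$. The main theorem of Ke and Wang
\cite[Theorem~1]{KW} states that, with high probability, some orthogonal matrix
$O$ satisfies
\begin{equation}\label{KWbound}
\|e_j'(\hat\Xi-\Xi O')\|\le C_2\sqrt{h_j}\,\delta_n\quad\text{for all }j,
\qquad\text{where}\quad \delta_n=\sqrt{\frac{p\log(n)}{nN\beta_n^2}} .
\end{equation}
Here $h_j$ is the overall frequency of word $j$ and $\beta_n$ is the signal
strength. For strong signals, $\beta_n^{-1}=O(1)$, they use \eqref{KWbound} to
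conclude that the optimal rate for estimating $A$ on short documents is
$\sqrt{p/(nN)}$, up to a logarithmic factor. Their argument is long, and it is
natural to ask for a direct one.

We give a direct proof, under weaker assumptions, of
\[
\|e_j'(\hat\Xi-\Xi O')\|\le C_2\bigl(\sqrt{h_j}\,\delta_n+\|e_j'\Xi\|\,\delta_n^2\bigr).
\]
This is exactly \eqref{KWbound} for strong signals, and more generally whenever
$\|e_j'\Xi\|\le C\sqrt{h_j}$, an inequality used throughout \cite{KW}. We do not
prove \eqref{KWbound} for every $\beta_n$, because in that generality it is false.
We give a counterexample, in which the error has the size of our second term up to
logarithmic factors.

The proof has two ingredients. First, the Gram matrix and the normalization are
both averages over pairs of words within a document, so one Bernstein inequality
gives every large-deviation bound we need. Second, we leave out word $j$ by
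replacing each of its occurrences with another word and conditioning on the new
corpus. Under this conditioning the words remain independent, and the same
inequality applies again.

\subsection{Related Literature}

The closest work is \cite{KW}, from which we take the setting, the normalization
and the target bound. It builds on the entry-wise analysis in \cite{TS}. More
recently, \cite{FKS} studied Topic-SCORE with a growing $K$, and \cite{fed} gave
row-wise bounds for a federated version under strong signals. We know of no other
proof of \eqref{KWbound} for short documents.

Our tools have well-known origins. Removing self-pairs from a word co-occurrence
matrix is standard \cite{arora,FKS}. Writing a U-statistic as an average of
independent sums is due to Hoeffding \cite{hoeffding}; see \cite{LL} for a matrix
version. The matrix Bernstein inequality \cite{tropp} was applied to topic models
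in \cite{klopp,KW}. Expressing eigenvectors through the resolvent of the noise is
the ``Neumann trick'' \cite{EKYY,EBW}. The counterexample rests on the shrinkage of
empirical eigenvectors in spiked models \cite{paul}; see \cite{YL} for the role of
coherence in entry-wise errors.

Leave-one-out arguments for eigenvectors \cite{AFWZ,cai} usually require
independent entries. Poisson approximation extends them to a single multinomial
sample \cite{SJP}, but in \eqref{model} that comparison would lose a factor of
order $\sqrt{N}$ in probability for each document. The conditioning in
Section~\ref{sub:ld} avoids this loss. We have not seen it used for this purpose.

\subsection{Organization and Notations}

Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:weak} gives
the counterexample. Section~\ref{sec:ideas} presents the three lemmas of the proof,
and Section~\ref{sec:disc} lists what remains open. The complete proof of the main
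theorem is in Appendices~\ref{appA}--\ref{appC}. The counterexample is verified in
Appendix~\ref{appD}.

We write $\|\cdot\|$ for the Euclidean and operator norms, $B'$ for the transpose,
$\preceq$ for the positive semi-definite order, and $e_1,\ldots,e_p$ for the
standard basis. Eigenvalues are listed in decreasing order. The positive constants
$c,C$ may change from line to line and depend only on $K,c_1,c_2,c_3,C_0,C_1$
below. In proofs we abbreviate $\beta=\beta_n$, $\delta=\delta_n$, and
\[
\eps=\beta\delta=\sqrt{p\log(n)/(nN)} .
\]

\section{Entry-Wise Eigenvector Analysis for Topic Models}\label{sec:main}

\subsection{The Normalized Data Matrix as a Pair Average}

Let $d_i=X_i/N_i$, $D=[d_1,\ldots,d_n]$ and $\bar N=n^{-1}\sum_iN_i$. Following
\cite{KW}, put
\[
M=\diag\Bigl(\sum_{i=1}^n\frac{\bar N}{nN_i}d_i\Bigr),\qquad
M_0=\E M=\diag(\mu_1,\ldots,\mu_p).
\]
The columns of $\hat\Xi=[\hat\xi_1,\ldots,\hat\xi_K]$ are the first $K$ left
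singular vectors of $M^{-1/2}D$. The columns of $\Xi=[\xi_1,\ldots,\xi_K]$ are the
first $K$ eigenvectors of $M_0^{-1/2}\E[DD']M_0^{-1/2}$. Also put
\[
h_j=\sum_{k=1}^KA_k(j),\quad H=\diag(h_1,\ldots,h_p),\quad \Sigma_A=A'H^{-1}A,\quad
\Sigma_W=\frac1n\sum_{i=1}^n(1-N_i^{-1})w_iw_i' .
\]

Let $t_{im}\in\{1,\ldots,p\}$ be the $m$th word of document $i$. These variables
are independent, and $t_{im}$ has law $d_i^0$. Write $x_{im}=M_0^{-1/2}e_{t_{im}}$.
For an array $\phi_{im\ell}$, define its \emph{pair average}
\[
\langle\phi_{im\ell}\rangle=\frac1n\sum_{i=1}^n\frac1{N_i(N_i-1)}
\sum_{1\le m\ne\ell\le N_i}\phi_{im\ell}.
\]
We work with the two symmetric matrices
\[
U=\bigl\langle(1-N_i^{-1})\,x_{im}x_{i\ell}'\bigr\rangle,\qquad
V=\bigl\langle(\bar N/N_i)\,x_{im}x_{im}'\bigr\rangle=M_0^{-1}M .
\]
Their means are $U_0:=\E U=M_0^{-1/2}A\Sigma_WA'M_0^{-1/2}$ and $\E V=I$. Since
$M_0^{-1/2}d_i=N_i^{-1}\sum_mx_{im}$, separating the terms $m\ne\ell$ from the
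terms $m=\ell$ gives the exact identity
\[
M_0^{-1/2}DD'M_0^{-1/2}=nU+(n/\bar N)V .
\]
Hence $\Xi$ consists of the first $K$ eigenvectors of $U_0$. If $V$ is invertible,
$\hat\Xi$ consists of the first $K$ eigenvectors of
\[
\hat U=V^{-1/2}UV^{-1/2}.
\]

\subsection{The Entry-Wise Bound for $M^{-1/2}D$}

Fix $K\ge2$, $c_1,c_2,c_3\in(0,1)$ and $C_0>0$, and let $\beta_n\in(0,1)$.

\begin{asm}\label{a1}
$h_j\ge c_1K/p$ for all $j$.
\end{asm}
\begin{asm}\label{a2}
$\lambda_{\min}(\Sigma_W)\ge c_2$ and $\lambda_{\min}(\Sigma_A)\ge c_2\beta_n$.
\end{asm}
\begin{asm}\label{a3}
$\max\{2,c_3N\}\le N_i\le N/c_3$ for all $i$, and $p\le n^{C_0}$.
\end{asm}

\begin{Theorem}[Entry-wise singular vector bound]\label{thm:main}
For every $C_1>0$ there are $c_*,C_2>0$, depending only on
$(K,c_1,c_2,c_3,C_0,C_1)$, with the following property. Suppose that
Assumptions~\ref{a1}--\ref{a3} hold in model \eqref{model} and that
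$\delta_n\le c_*$. Then, with probability at least $1-n^{-C_1}$, there is an
orthogonal matrix $O\in\mathbb{R}^{K\times K}$ such that for all $1\le j\le p$,
\[
\|e_j'(\hat\Xi-\Xi O')\|\le C_2\bigl(\sqrt{h_j}\,\delta_n+\|e_j'\Xi\|\,\delta_n^2\bigr).
\]
\end{Theorem}

The assumptions of \cite{KW} are Assumptions~\ref{a1}--\ref{a3}, without the
requirement $N_i\ge2$, together with
\begin{equation}\label{extra}
\min_{k,\ell}\Sigma_A(k,\ell)\ge c_2,\qquad \min\{p,N\}\ge\log^3(n),\qquad
N\le n^{C_0},\qquad p\log^2(n)\le nN\beta_n^2 .
\end{equation}
These give $N_i\ge2$ and $\delta_n^2\le1/\log(n)\le c_*^2$ once $n$ exceeds a
constant. For smaller $n$, both $p$ and $N$ are bounded. Then $\sqrt{h_j}\delta_n$
is bounded below, and \eqref{KWbound} is trivial because its left side is at
most~$2$. So Theorem~\ref{thm:main} covers the whole setting of \cite{KW}. We
always have $\|e_j'\Xi\|\le C\sqrt{h_j/\beta_n}$, by \eqref{pop} below, and this
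yields the following.

\begin{Corollary}\label{cor}
Under the assumptions of \cite{KW}, the bound \eqref{KWbound} holds with
probability at least $1-n^{-C_1}$ in each of the following cases, where $C_2$ may
also depend on the constant $C'$:
\begin{itemize}
\item[(i)] $\beta_n^{-1}\le C'$;
\item[(ii)] $\|e_j'\Xi\|\le C'\sqrt{h_j}$ for all $j$;
\item[(iii)] $p\log(n)\le C'nN\beta_n^3$.
\end{itemize}
\end{Corollary}

\section{The Weak-Signal Case}\label{sec:weak}

\subsection{A Counterexample}

The second lemma in Appendix~A of \cite{KW} asserts that condition (ii) of
Corollary~\ref{cor} always holds. This can fail when $\beta_n\to0$. If two topics
differ in only two words, one population eigenvector is supported on those words.
Noise moves part of its mass to the rest of the vocabulary, so its two large
entries shrink. No rotation can undo this.

\begin{Theorem}[The second term cannot be dropped]\label{thm:counter}
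Let $n$ be even, $K=2$, $p=\lfloor n^{1/3}\rfloor$, $\beta_n=1/p$ and
$N_i=N=\lceil\log^3(n)\rceil$. Let $A_1$ be uniform on all words except word $2$,
and $A_2$ uniform on all words except word $1$. Let $w_i=(1,0)'$ for half of the
documents and $w_i=(0,1)'$ for the others. For large $n$,
Assumptions~\ref{a1}--\ref{a3} and \eqref{extra} hold with $c_1=c_3=1/2$,
$c_2=1/3$ and $C_0=1$. Moreover, there is an absolute constant $c>0$ such that,
with probability at least $c$,
\[
\min_{O\ \mathrm{orthogonal}}\ \max_{j\in\{1,2\}}\|e_j'(\hat\Xi-\Xi O')\|
\ge c\log^{-6}(n).
\]
\end{Theorem}

In this model $\delta_n$ is of order $1/\log(n)$. For $j=1,2$, the right side of
\eqref{KWbound} is $O(n^{-1/6})$, so \eqref{KWbound} fails by a polynomial factor.
The term $\|e_j'\Xi\|\delta_n^2$ in Theorem~\ref{thm:main} is of order
$\log^{-2}(n)$.

\subsection{Connections and Comparisons}

The optimality conclusion of \cite{KW} concerns strong signals. There,
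Corollary~\ref{cor}(i) supplies the eigenvector bound on which it is based, in its
original form. We do not repeat the passage from eigenvectors to $\hat A$, and we
make no claim about the weak-signal versions of Theorems~2--4 in \cite{KW}.

The proof in \cite{KW} splits the noise into four matrices and treats each one in
operator norm and row by row. It uses truncation, two decoupling inequalities,
nested applications of Bernstein's inequality, and the sin-theta theorem. The proof
below has one concentration lemma and one perturbation step, which compares the
solutions of two linear systems. It uses no lemma from \cite{KW} or \cite{TS}.

\section{Proof Ideas}\label{sec:ideas}

\subsection{Why Row-Wise $\ell^1$ Bounds Fail for Short Documents}

To handle the dependence between $\hat\Xi$ and the noise, \cite{KW} uses a bound
which in our notation reads
\[
h_j^{-1/2}\sum_{r=1}^p|(\hat U-U_0)(j,r)|\,h_r^{1/2}\le C\eps .
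\]
This would make a leave-one-out step unnecessary, but it fails for sparse corpora,
even under strong signals. Take $p=n$, $N=\lceil\log^3(n)\rceil$, and all entries
of $A$ of order $1/p$. With high probability, word $j$ occurs $O(N)$ times, so it
shares a document with only $O(N^2)=o(p)$ words. Thus all but $o(p)$ entries in row
$j$ of $\hat U$ vanish, while every entry of $U_0$ is of order $1/p$. The left side
is then bounded away from zero, although $\eps\to0$. (In Appendix~D.3 of \cite{KW},
a maximum over documents is dropped inside a sum over words.) We therefore take a
different route.

\subsection{Non-Stochastic Reduction to a Resolvent}

For $s\ge0$, combine the two sources of noise into
\[
F_s=s(U-U_0)-(V-I),\qquad R_s=(I-F_s)^{-1}.
\]
Let $\hat U\hat\xi=\hat\lambda\hat\xi$ with $\hat\lambda>0$, and put
$s=1/\hat\lambda$ and $y=V^{-1/2}\hat\xi$. Then $sUy=Vy$, that is,
$(I-F_s)y=sU_0y$. The right side lies in the column span of $\Xi$. So, if $R_s$
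exists,
\begin{equation}\label{rep}
\hat\xi=V^{1/2}R_s\,\Xi\alpha,\qquad\text{where}\quad\alpha=\Xi'(I-F_s)y .
\end{equation}
As $V$ is diagonal, it remains to study the rows of $R_s\Xi$.

\subsection{Large-Deviation Analysis of Pair Averages}\label{sub:ld}

From now on, the conditions of Theorem~\ref{thm:main} are in force. Set
$q=C_*\log(n)$, where $C_*$ is a large constant depending only on $(K,C_0,C_1)$. In
particular, $q\ge\log(2p)$. For a random matrix $Y$, let
$\nu(Y)=\max\{\|\E YY'\|,\|\E Y'Y\|\}$.

\begin{Lemma}\label{lem:pair}
Let $\omega_{im}$, for $i\le n$ and $m\le N_i$, be independent random variables with
finitely many values. Let $\phi_{im\ell}$ be functions of
$(\omega_{im},\omega_{i\ell})$ whose values are matrices of a common size, at most
$p\times p$. Suppose that for all $i$ and $m\neq\ell$,
\[
\|\phi_{im\ell}\|\le b,\qquad
\nu(\phi_{im\ell}-\psi_{im\ell})\le\sigma_{im}^2+\sigma_{i\ell}^2,
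\]
where the matrices $\psi_{im\ell}$ are non-random. Put
$\sigma^2=(nN)^{-1}\sum_{i,m}\sigma_{im}^2$. Then
\[
\Bigl(\E\bigl\|\langle\phi_{im\ell}\rangle-\E\langle\phi_{im\ell}\rangle\bigr\|^q\Bigr)^{1/q}
\le C\Bigl(\frac{\sigma\eps}{\sqrt p}+\frac{b\eps^2}{p}\Bigr).
\]
\end{Lemma}

Next, we leave out a word. Fix $j$ with $h_j\le1/2$, so that
$d_i^0(j)\le h_j\le 1/2$. If $t_{im}\ne j$, put $t_{im}^\circ=t_{im}$. Otherwise,
draw $t_{im}^\circ$ independently from $d_i^0$ conditioned on avoiding $j$. In both
cases $t_{im}^\circ$ has this conditioned law. Hence \emph{the new corpus $t^\circ$
is independent of the positions of word $j$}. Given $t^\circ$, the words $t_{im}$
are independent, and
\begin{equation}\label{twopoint}
t_{im}=\begin{cases}j&\text{with probability }d_i^0(j),\\
t_{im}^\circ&\text{otherwise.}\end{cases}
\end{equation}
Let $\tE$ denote expectation given $t^\circ$, and put $\widetilde U=\tE U$ and
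$\widetilde V=\tE V$. These objects depend on $j$. For $z\in\mathbb{R}^p$, define
the weighted norm $\|z\|_*=\max_r|z_r|/\sqrt{\mu_r}$.

\begin{Lemma}\label{lem:ld}
Let $u,w$ be non-random unit vectors, let $h_j\le1/2$, and let $z\in\mathbb{R}^p$
be a function of $t^\circ$. Each of the following holds with probability at least
$1-3e^{-q}$:
\begin{itemize}
\item[(a)] $\|U-U_0\|+\|V-I\|\le C\eps$.
\item[(b)] $|u'(U-U_0)w|\le C(\eps/\sqrt p+\eps^2)$.
\item[(c)] $\|\widetilde U-U_0\|+\|\widetilde V-I\|\le C\eps$, \
$\widetilde Ve_j=e_j$, \ and \ $\|(\widetilde U-U_0)e_j\|\le C\sqrt{h_j}\,\eps$.
\item[(d)] $\|(U-\widetilde U)z\|+\|(V-\widetilde V)z\|\le
C\eps\bigl(\sqrt{h_j\,z'\widetilde Vz}+|z_j|+\eps\|z\|_*/\sqrt p\bigr)$.
\end{itemize}
\end{Lemma}

The factor $\sqrt{h_j}$ in (d) appears because a given word differs between the two
corpora with probability at most $h_j$.

\subsection{Proof Sketch of Theorem~\ref{thm:main}}

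Put $c_4=c_2^2c_3^2$, $s_{\max}=4/(c_4\beta)$ and
$\kappa=\delta/\sqrt p+\eps+\delta^2$.

\begin{Lemma}\label{lem:res}
If $c_*$ is small enough, the following holds with probability at least
$1-n^{-C_1}$. The bound in Lemma~\ref{lem:ld}(a) is valid, and for all
$s\in[0,s_{\max}]$ and all $j$ we have $\|F_s\|\le C\delta\le1/2$ and
\begin{align}
\|e_j'R_s\Xi-R_s(j,j)\,e_j'\Xi\|&\le C\sqrt{h_j}\,\delta,\label{off}\\
|R_s(j,j)-1|+\|\Xi'R_s\Xi-I\|&\le C\kappa.\label{diag}
\end{align}
\end{Lemma}

The main point is \eqref{off}. We compare $R_s$ with the resolvent of $\tE F_s$,
using Lemma~\ref{lem:ld}(d). Row $j$ of $\tE F_s$ has norm
$O(\sqrt{h_j}\delta)$ by Lemma~\ref{lem:ld}(c), so Cauchy--Schwarz controls the
$j$th entry of the comparison vector. Inserting Lemma~\ref{lem:res} into
\eqref{rep} then proves the theorem. The bound \eqref{off} has the size claimed in
\eqref{KWbound} for every $\beta_n$. The extra term comes only from \eqref{diag}
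and from the final rotation.

\section{Summary and Discussion}\label{sec:disc}

The multinomial model has enough independence for a leave-one-out argument, once it
is viewed word by word. This leads to a short proof of the entry-wise bound and
shows how it must be amended for weak signals. Since Theorem~\ref{thm:main} needs
only $N_i\ge2$, it also covers the case $N<\log^3(n)$ left open in \cite{KW}.

We have not found the best dependence of the second term on $N$. The documents in
Theorem~\ref{thm:counter} have polylogarithmic length. For longer documents,
\eqref{KWbound} may hold in cases beyond Corollary~\ref{cor}.

\appendix

\section{Preliminary Facts}\label{appA}

We have $c_3^2\le\bar N/N_i\le c_3^{-2}$, $d_i^0(j)\le h_j$, and
$n^{-1}\sum_iw_i(k)\ge\Sigma_W(k,k)\ge c_2$. Therefore
$c_2c_3^2h_j\le\mu_j\le c_3^{-2}h_j$. With Assumption~\ref{a1}, this gives
\begin{equation}\label{basic}
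p^{-1/2}\le C\sqrt{h_j},\qquad \|z\|_*\le C\sqrt p\,\|z\|,\qquad
\|x_{im}\|^2\le Cp,\qquad \E x_{im}x_{im}'=M_0^{-1}\diag(d_i^0)\preceq CI .
\end{equation}
Let $B=M_0^{-1/2}A$. Then $B'B\succeq c_3^2\Sigma_A\succeq c_2c_3^2\beta I$ and
$\|e_j'B\|^2\le h_j^2/\mu_j\le Ch_j$. The matrix $U_0=B\Sigma_WB'$ has rank $K$,
and $\Xi\Xi'=B(B'B)^{-1}B'$. Hence
\begin{equation}\label{pop}
\lambda_K(U_0)\ge c_4\beta,\qquad \|e_j'\Xi\|\le C\sqrt{h_j/\beta}.
\end{equation}

We use the matrix Bernstein inequality in the following form.

\begin{Theorem}[{\cite[Theorem 1.6]{tropp}}]\label{thm:bern}
Let $Z_1,\ldots,Z_r$ be independent, mean-zero $p_1\times p_2$ random matrices with
$\|Z_k\|\le L$. Suppose that $\|\sum_k\E Z_kZ_k'\|$ and $\|\sum_k\E Z_k'Z_k\|$ are
at most $v$. Then, for $t\ge0$,
\[
\mathbb{P}\Bigl(\Bigl\|\sum_kZ_k\Bigr\|\ge t\Bigr)\le
(p_1+p_2)\exp\Bigl(-\frac{t^2/2}{v+Lt/3}\Bigr).
\]
\end{Theorem}

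If $p_1,p_2\le p$, the choice $t=2\sqrt{v(q+a)}+2L(q+a)$ makes the right side at
most $e^{-a}$, for every $a\ge0$. Integrating this tail bound gives
\begin{equation}\label{moment}
\Bigl(\E\Bigl\|\sum_kZ_k\Bigr\|^q\Bigr)^{1/q}\le C(\sqrt{vq}+Lq).
\end{equation}

Throughout, the constants $C$ do not depend on $c_*\le1$, which is chosen last.
Note that $\eps\le\delta\le c_*$.

\section{Proofs of Lemmas~\ref{lem:pair}--\ref{lem:res}}\label{appB}

\subsection{Proof of Lemma~\ref{lem:pair}}

Let $k_i=\lfloor N_i/2\rfloor\ge c_3N/3$. Given a permutation $\tau_i$ of
$\{1,\ldots,N_i\}$ for each $i$, put
\[
\Phi_\tau=\sum_{i=1}^n\frac1{nk_i}\sum_{r=1}^{k_i}\phi_{i,\tau_i(2r-1),\tau_i(2r)} .
\]
The average of $\Phi_\tau$ over all $\tau=(\tau_1,\ldots,\tau_n)$ is
$\langle\phi_{im\ell}\rangle$. For fixed $\tau$, each $\omega_{im}$ enters at most
one summand, so the summands are independent. Also,
$\nu(\phi-\E\phi)\le\nu(\phi-\psi)$ for non-random $\psi$. Thus \eqref{moment}
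applies to $\Phi_\tau-\E\Phi_\tau$, with $L=Cb/(nN)$ and $v=C\sigma^2/(nN)$. Since
$q/(nN)=C_*\eps^2/p$, the claimed bound holds for each $\Phi_\tau$. By Minkowski's
inequality, it holds for their average. \qed

\subsection{Proof of Lemma~\ref{lem:ld}}

By Markov's inequality, a random variable exceeds $e$ times its $L^q$ norm with
probability at most $e^{-q}$. So it suffices to bound $L^q$ norms. We use
Lemma~\ref{lem:pair} and \eqref{basic}, with $\psi=0$ in (a)--(c).

(a) The summands of $U$ and $V$ satisfy $\|\phi\|\le Cp$ and $\nu(\phi)\le Cp$.
Take $b=\sigma^2=Cp$.

(b) The summands of $u'Uw$ satisfy $|\phi|\le Cp$ and
$\E\phi^2\le\E(u'x_{im})^2\,\E(w'x_{i\ell})^2\le C$. Take $b=Cp$ and $\sigma^2=C$.

(c) Conditional expectation does not increase $L^q$ norms, so the first claim
follows from the proof of (a). The matrix $V$ is diagonal, and $V(j,j)$ depends only
on the positions of word $j$. Hence $\widetilde Ve_j=e_j$. By \eqref{twopoint},
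\[
\widetilde Ue_j=\bigl\langle(1-N_i^{-1})\,d_i^0(j)\,\mu_j^{-1/2}\,\tE x_{im}\bigr\rangle .
\]
This is a pair average in the independent variables $t_{im}^\circ$, with mean
$U_0e_j$. Its summands have norm at most $C\sqrt{h_jp}$. Take
$b=\sigma=C\sqrt{h_jp}$.

(d) Condition on $t^\circ$, so that $z$ is fixed. The vectors $Uz$ and $Vz$ are
pair averages with conditional means $\widetilde Uz$ and $\widetilde Vz$. Their
summands $\phi_{im\ell}$ are bounded multiples of $x_{im}(x_{i\ell}'z)$ and
$x_{im}(x_{im}'z)$, so we may take $b=C\sqrt p\,\|z\|_*$.

Let $x_{im}^\circ$ and $\psi_{im\ell}$ be the values of $x_{im}$ and
$\phi_{im\ell}$ in the corpus $t^\circ$, and put $a_{im}=z'x_{im}^\circ$. By
\eqref{twopoint}, $\phi_{im\ell}\ne\psi_{im\ell}$ with conditional probability at
most $2h_j$. Moreover, $x_{im}'z$ equals either $z_j/\sqrt{\mu_j}$ or $a_{im}$.
Therefore
\[
\tE\|\phi_{im\ell}-\psi_{im\ell}\|^2\le
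Ch_jp\,\bigl(z_j^2/\mu_j+a_{im}^2+a_{i\ell}^2\bigr),
\]
and we may take $\sigma_{im}^2=Cp(z_j^2+h_ja_{im}^2)$. Since $d_i^0(j)\le1/2$, we
have $a_{im}^2\le2\tE(x_{im}'z)^2$. By the definition of $V$, it follows that
$\sigma^2\le Cp(z_j^2+h_j\,z'\widetilde Vz)$. Lemma~\ref{lem:pair} now gives (d)
conditionally on $t^\circ$, and hence unconditionally. \qed

\subsection{Proof of Lemma~\ref{lem:res}}

\emph{The event.} Let $\mathcal S$ be an equally spaced grid of
$\lceil\sqrt p\rceil+1$ points from $0$ to $s_{\max}$. For each $s\in\mathcal S$,
each column $v$ of $\Xi$, and each $j$ with $h_j\le1/2$, define
\begin{equation}\label{defz}
\widetilde F=s(\widetilde U-U_0)-(\widetilde V-I),\qquad
z=(I-\widetilde F)^{-1}(v-v_je_j),
\end{equation}
with $z=0$ if the inverse does not exist. Then $z$ is a function of $t^\circ$. We
work on the event that Lemma~\ref{lem:ld}(a) holds, (b) holds for all pairs
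$(e_j,e_j)$ and $(\xi_k,\xi_\ell)$, and (c) and (d) hold for all these $j$ and $z$.
There are at most $Cp^{3/2}$ conditions, and $p\le n^{C_0}$. So the event has
probability at least $1-n^{-C_1}$ when $C_*$ is large. On it, $\|F_s\|$ (for all
$s\le s_{\max}$) and $\|\widetilde F\|$ are at most $C\delta\le1/2$. In particular,
$\|R_s\|\le2$ and $\|z\|\le2$.

\emph{Proof of \eqref{diag}.} We have $R_s-I=F_s+F_sR_sF_s$. For the pairs $(u,w)$
above, (a) and (b) give
\[
|u'(R_s-I)w|\le s|u'(U-U_0)w|+\|V-I\|+2\|F_s\|^2\le C\kappa .
\]

\emph{Proof of \eqref{off}.} First fix $s\in\mathcal S$ and a column $v$ of $\Xi$.
Write $F=F_s$, $R=R_s$ and $y=Rv$. We claim that for every $j$,
\begin{equation}\label{claim}
|y_j-R(j,j)v_j|\le C\sqrt{h_j}\,\delta\,(1+\eps\|y\|_*).
\end{equation}
If $h_j>1/2$, the left side equals $|e_j'(R-I)(v-v_je_j)|\le C\delta$, and the
claim holds.

Let $h_j\le1/2$, and let $z$ be as in \eqref{defz}. Since
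$(I-F)z=v-v_je_j-(F-\widetilde F)z$,
\begin{equation}\label{loo}
y=v_jRe_j+z+\rho,\qquad\text{where}\quad\rho=R(F-\widetilde F)z .
\end{equation}
So the left side of \eqref{claim} is $|z_j+\rho_j|$. The $j$th equation of
$(I-\widetilde F)z=v-v_je_j$ reads $z_j=e_j'\widetilde Fz$. As $\widetilde F$ is
symmetric, (c) gives
\[
|z_j|\le2\|\widetilde Fe_j\|\le C\sqrt{h_j}\,\delta .
\]
Since also $z'\widetilde Vz\le C$, part (d) gives
\[
\|\rho\|\le C\delta\bigl(\sqrt{h_j}+\eps\|z\|_*/\sqrt p\bigr).
\]
By \eqref{loo} and \eqref{basic},
$\|z\|_*\le\|y\|_*+C\sqrt p\,(|v_j|+\|\rho\|)$. Furthermore,
$p^{-1/2}\le C\sqrt{h_j}$, and $\eps|v_j|\le C\sqrt{h_j}$ by \eqref{pop}.
Substituting,
\[
\|\rho\|\le C\sqrt{h_j}\,\delta\,(1+\eps\|y\|_*)+C\delta\eps\|\rho\| .
\]
For small $c_*$ the last term is absorbed into the left side. This proves
\eqref{claim}.

Divide \eqref{claim} by $\sqrt{\mu_j}$, use $|R(j,j)|\le2$ and \eqref{pop}, and
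maximize over $j$. This gives $\|y\|_*\le C\beta^{-1/2}+C\delta\eps\|y\|_*$, and so
$\|y\|_*\le C\beta^{-1/2}$. Thus $\eps\|y\|_*\le C$, and \eqref{claim} yields
\eqref{off} for $s\in\mathcal S$.

For a general $s\in[0,s_{\max}]$, let $\bar s$ be the nearest grid point. The left
side of \eqref{off} is $\|e_j'R_s(I-e_je_j')\Xi\|$. Replacing $\bar s$ by $s$
changes it by at most
\[
\|R_s-R_{\bar s}\|\le4|s-\bar s|\,\|U-U_0\|\le C\delta/\sqrt p\le C\sqrt{h_j}\,\delta .
\]
This completes the proof. \qed

\section{The Complete Proof of Theorem~\ref{thm:main}}\label{appC}

Work on the event of Lemma~\ref{lem:res}, where $V$ is invertible and
$\|V^{\pm1/2}-I\|\le C\eps$. For nonzero $y$ in the column span of $\Xi$,
\eqref{pop} gives
\[
\frac{y'Uy}{y'Vy}\ge\frac{c_4\beta-C\eps}{2}\ge\frac{c_4\beta}{4}.
\]
By the Courant--Fischer theorem, the first $K$ eigenvalues of $\hat U$ are at least
$1/s_{\max}$. Hence \eqref{rep} holds for each $\hat\xi_k$, with some
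$s\le s_{\max}$ and $\|\alpha\|\le C$. That is,
\[
\hat\xi_k=\Xi\alpha+g,\qquad g=(V^{1/2}R_s-I)\Xi\alpha .
\]
Since $V$ is diagonal, Lemma~\ref{lem:res} gives
\[
\|g\|\le C\delta,\qquad \|\Xi'g\|\le C\kappa,\qquad
|g_j|\le C\bigl(\sqrt{h_j}\,\delta+\kappa\|e_j'\Xi\|\bigr).
\]
Let $\Delta=(I-\Xi\Xi')\hat\Xi$. Its $k$th column is $g-\Xi\Xi'g$, so
\[
\|\Delta\|\le C\delta,\qquad
\|e_j'\Delta\|\le C\bigl(\sqrt{h_j}\,\delta+\kappa\|e_j'\Xi\|\bigr).
\]
The matrix $Q=\Xi'\hat\Xi$ satisfies $Q'Q=I-\Delta'\Delta$. Its singular values
therefore lie in $[1-C\delta^2,1]$, and its orthogonal polar factor $O'$ satisfies
$\|Q-O'\|\le C\delta^2$. From $\hat\Xi-\Xi O'=\Delta+\Xi(Q-O')$ and
$\delta^2\le\kappa$, we obtain
\[
\|e_j'(\hat\Xi-\Xi O')\|\le C\bigl(\sqrt{h_j}\,\delta+\kappa\|e_j'\Xi\|\bigr).
\]
Finally, $\|e_j'\Xi\|\le\min\{1,C\sqrt{h_j/\beta}\}$, so
\[
\kappa\|e_j'\Xi\|\le\frac{\delta}{\sqrt p}+C\eps\sqrt{h_j/\beta}+\delta^2\|e_j'\Xi\|
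\le C\sqrt{h_j}\,\delta+\delta^2\|e_j'\Xi\| .
\]
This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:counter}}\label{appD}

\emph{The model.} We have $h_1=h_2=1/(p-1)$ and $h_j=2/(p-1)$ for $j\ge3$. Also
$M_0=H/2$, and
\[
\Sigma_W=\frac{1-1/N}{2}\,I,\qquad
\Sigma_A=\frac{p-2}{2(p-1)}\begin{pmatrix}1&1\\1&1\end{pmatrix}+\frac1{p-1}\,I .
\]
Together with $p^3\le n$, this verifies the assumptions for large $n$. It also gives
$\delta\to0$ and $\eps\le1/p$. The nonzero eigenvalues of
$U_0=(1-1/N)H^{-1/2}AA'H^{-1/2}$ are $\lambda_1=1-1/N$ and
$\lambda_2=\lambda_1/(p-1)$, with eigenvectors
\[
\xi_1=(\sqrt{\mu_1},\ldots,\sqrt{\mu_p})',\qquad \xi_2=(e_1-e_2)/\sqrt2 .
\]
Put $\hat P=\hat\Xi\hat\Xi'$ and $\theta=\|(I-\hat P)\xi_2\|$. For every orthogonal
$O$,
\[
\sqrt2\max_{j\in\{1,2\}}\|e_j'(\hat\Xi-\Xi O')\|\ge\|\xi_2'\Xi O'\|-\|\xi_2'\hat\Xi\|
=1-\sqrt{1-\theta^2}\ge\theta^2/2 .
\]
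It suffices to show that $\theta\ge c\log^{-3}(n)$ with probability at least $c$.

\emph{A lower bound for $\theta$.} Let $f=(U-U_0)\xi_2$, and work on the event in
the proof of Lemma~\ref{lem:res}, with $C_1=1$. There,
$\|\Xi'f\|\le C\eps/\sqrt p$ by Lemma~\ref{lem:ld}(b), and
$\|\hat\Xi-\Xi O'\|\le C\delta\le1/2$ for the matrix $O$ of Appendix~\ref{appC}.
Hence
\begin{equation}\label{d1}
\|(I-\hat P)f\|\ge\|f\|-\|\hat\Xi'f\|\ge\|f\|/2-C\eps/\sqrt p .
\end{equation}
The diagonal matrix $J=V^{-1/2}-I$ has norm at most $C\eps$, and in operator norm,
\[
\hat U-U_0=(U-U_0)+JU_0+U_0J+O(\eps^2).
\]
We have $\|JU_0\xi_2\|\le C\eps/p$. The vector $J\xi_2$ is supported on $\{1,2\}$,
and $\|U_0e_j\|\le C/\sqrt p$ for $j=1,2$. Therefore
\begin{equation}\label{d2}
\|(\hat U-U_0)\xi_2-f\|\le C\eps/\sqrt p .
\end{equation}
Since $\|\hat U-U_0\|\le C\eps$ and $U_0$ has rank two, Weyl's inequality gives
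$\|\hat U(I-\hat P)\|\le C\eps$. As $\hat U$ commutes with $\hat P$,
\begin{equation}\label{d3}
\|(I-\hat P)(\hat U-U_0)\xi_2\|=\|(\hat U-\lambda_2I)(I-\hat P)\xi_2\|
\le(C\eps+\lambda_2)\theta\le C\theta/p .
\end{equation}
Combining \eqref{d1}--\eqref{d3} with $\eps\le1/p$ gives
\begin{equation}\label{d4}
\theta\ge cp\|f\|-C/\sqrt p .
\end{equation}

\emph{A lower bound for $\|f\|$.} For $j\ge3$, the definition of $U$ gives
\[
f_j=\frac{p-1}{nN^2}\sum_{i=1}^n(Y_{ij}-\E Y_{ij}),\qquad
Y_{ij}=X_i(j)\,[X_i(1)-X_i(2)] .
\]
Only one of the words $1,2$ can occur in document $i$. So $Y_{ij}$ has a fixed
sign, and $|Y_{ij}|$ is a product of two multinomial counts, each with cell
probability $1/(p-1)$. Thus $\E|Y_{ij}|=\eta:=N(N-1)/(p-1)^2$, where $\eta\to0$ and
$n\eta\to\infty$. Since $Y_{ij}$ is an integer,
$\mathrm{Var}(Y_{ij})\ge\eta-\eta^2$.

For $a,b\ge1$, the joint factorial moment of order $(a,b)$ of the two counts is
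$N(N-1)\cdots(N-a-b+1)/(p-1)^{a+b}\le\eta$. Expanding fourth powers in falling
factorials gives $\E Y_{ij}^4\le C\eta$. By independence over $i$, the sum
$\sum_i(Y_{ij}-\E Y_{ij})$ has second moment at least $n\eta/2$ and fourth moment at
most $C(n\eta)^2$. So $T=\sum_{j\ge3}f_j^2$ satisfies $\E T\ge cp/(nN^2)$ and, by
Cauchy--Schwarz, $\E T^2\le C(\E T)^2$. The Paley--Zygmund inequality gives
\[
\mathbb{P}(T\ge\E T/2)\ge\frac{(\E T)^2}{4\,\E T^2}\ge c .
\]
On this event, $p\|f\|\ge c\sqrt{p^3/(nN^2)}\ge c\log^{-3}(n)$. Since \eqref{d4}
fails with probability at most $1/n$, the theorem follows. \qed

\end{document}
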